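# Bound states of a mobile impurity at a quadratic band touching beyond the ladder approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobile impurity in a two-dimensional Fermi system with a quadratic band touching was predicted, in the ladder approximation, to form zero, one or two dimer states. That approximation omits hole diagrams as singular as the diagrams it keeps. We construct an expansion in recoil fluctuations that includes them and stays regular where the effective interaction diverges. It controls the entire renormalization group flow of a heavy impurity. It also controls an impurity of ordinary mass when the band masses $m_\pm$ are close, because the impurity then becomes heavy before the interaction becomes strong. In both cases the exchange anisotropy selects the number of fermions bound in the ground state, which is a polaron, a dimer or a trimer. For $m_->m_+$, repulsion binds holes instead. Each bound fermion or hole adds a mass $(m_+^2+m_-^2)/|m_+-m_-|$. For arbitrary impurity mass we obtain the exact exponent and power-law prefactor of the weak-coupling binding scale.

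## I. Introduction

Two bands in two dimensions can touch quadratically at a point protected by symmetry [1]. A Fermi gas filled up to such a quadratic band touching (QBT) has no Fermi surface, yet its density of states is finite and contact interactions are marginal. This makes it an unusual host for a mobile impurity. In an ordinary Fermi gas the impurity typically forms a polaron or a dimer [2]. A two-dimensional trimer in vacuum requires fermions at least 3.33 times heavier than the impurity [3].

Caracanhas and Pereira [4] studied a repulsive impurity of mass $M$ at a QBT with upper and lower band masses $m_+$ and $m_-$. Their weak-coupling renormalization group (RG) analysis gave a polaron for $m_+>m_-$, and an orthogonality catastrophe with divergent impurity mass for $m_->m_+$. Santos, Caracanhas, Aguiar and Pereira [5] added an anisotropic exchange coupling $g_\perp$ to the $s$-wave coupling $g$. Summing ladder diagrams for $m_+>m_-$, they found no dimer for $g>|g_\perp|$, one for $|g|<|g_\perp|$ and two for $g<-|g_\perp|$. They expected trimers to matter only for a light impurity at strong coupling. We know of no later treatment of this problem.

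The ladder sum is uncontrolled, however. Each particle loop gives a logarithm proportional to the reduced mass $\mu_+$, and each omitted hole loop gives one proportional to $\mu_-$. In the lattice model of Ref. [5], where $M=m_-$, one always has $\mu_->\mu_+/2$. The perturbative RG includes the holes, but it fails precisely at the scale where a bound state forms.

This paper has two aims. The first is to determine that scale for arbitrary masses, which requires the full two-loop RG equations. The second is to follow the flow through strong coupling and identify the resulting state. We do so for a heavy impurity and for nearly symmetric bands, the latter including the case $M=m_-$. The ground state in the two-dimer region of Ref. [5] turns out to be a trimer, and the mass divergence of Ref. [4] is cut off by the capture of two holes.

Our expansion is related to the path-integral treatment of a heavy particle in a metal by Rosch and Kopp [6]. Its zeroth order is the QBT analogue of the mass-gap model of Chen *et al.* [7]. The static solution and the variational bound given below are exact. The other results are asymptotic expansions in a stated small parameter, in the usual sense of the perturbative RG.

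Section II defines the model. Section III sets up the expansion and derives the binding scale. Section IV determines the bound states, and Sec. V concludes. Appendix A evaluates the RG functions, and Appendix B treats the three-body problem.

## II. Model

We use the continuum model of Ref. [5], in the basis that diagonalizes the interaction:

$$
H=\int\!\frac{d^2p}{(2\pi)^2}\,\Psi^\dagger_{\mathbf p}h(\mathbf p)\Psi_{\mathbf p}-\frac{\nabla_{\mathbf R}^2}{2M}+\sum_{a=1,2}u_a\,\psi_a^\dagger(\mathbf R)\psi_a(\mathbf R),\tag{1}
$$

$$
h(\mathbf p)=\frac{p^2}{2m_+}P_+-\frac{p^2}{2m_-}P_-,\qquad P_+^{ac}=\frac{p_ap_c}{p^2},\qquad P_-=1-P_+.\tag{2}
$$

Here $\mathbf R$ is the impurity position and $\psi_{1,2}=(\psi_A\mp\psi_B)/\sqrt2$ combine the two sublattices. The spatial axes 1 and 2 are the lattice diagonals. The couplings are $u_{1,2}=4\pi(g\mp g_\perp)/m_+$, and we label the channels so that $g_\perp\ge0$. The lower band is filled. Momenta are restricted to $p<\Lambda$, and $W$ denotes an energy of the order of this cutoff.

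We define

$$
m=\frac{m_++m_-}{2},\qquad \delta=\frac{m_+-m_-}{m_++m_-},\qquad \mu_\pm=\frac{m_\pm M}{m_\pm+M},
$$

together with $\rho_\pm=\mu_\pm/4\pi$, $\rho=m/4\pi$ and $b=\rho_+-\rho_-$. The interaction generates different impurity masses $M_1$ and $M_2$ along the two axes. We write $\bar M=(M_1+M_2)/2$ and $A=M_1-M_2$.

A rotation of space by $\pi/2$ interchanges $P_+$ and $P_-$. Combined with particle-hole conjugation, it maps

$$
(\delta,u_a,A,n)\mapsto(-\delta,-u_a,-A,-n),\tag{3}
$$

where the charge $n$ is the fermion number relative to the filled band. We may therefore take $\delta>0$. The weak-coupling limit, $u_a\to0$ at fixed masses and fixed $u_2/u_1$, is always taken first.

Particles and holes far from the impurity cost arbitrarily little energy, so no state is separated from the continuum by a gap. By a bound state of charge $n$ we mean a normalizable zero-momentum ground state with that charge. It produces a pole at the threshold of the propagator for the impurity plus $n$ fermions.

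## III. Renormalization group analysis

*Expansion in recoil fluctuations.* For a fixed imaginary-time path $\mathbf R(\tau)$, the fermions are free. Their propagator along the path is $G_R(\tau,\tau')=G(\mathbf R(\tau)-\mathbf R(\tau'),\tau-\tau')$, where

$$
G(\mathbf r,\tau)=\int\!\frac{d^2p}{(2\pi)^2}e^{i\mathbf p\cdot\mathbf r}\left[\Theta(-\tau)P_-e^{p^2\tau/2m_-}-\Theta(\tau)P_+e^{-p^2\tau/2m_+}\right].\tag{4}
$$

Integrating them out gives a weight proportional to $\det(u^{-1}-G_R)$, and their $T$ matrix is $(u^{-1}-G_R)^{-1}$. With an auxiliary Grassmann doublet $\chi(\tau)$, both follow exactly from the action

$$
S=\frac12\sum_i\int d\tau\,M_i\dot R_i^2+\int d\tau\,d\tau'\,\bar\chi\,(u^{-1}-\bar G-\xi)\,\chi.\tag{5}
$$

Here $\bar G$ is the average of $G_R$ over free paths, and $\xi=G_R-\bar G$. We expand in $\xi$.

The path average replaces $m_\pm$ in Eq. (4) by the reduced masses
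$\mu_\pm(\varphi)=(m_\pm^{-1}+M_1^{-1}\cos^2\varphi+M_2^{-1}\sin^2\varphi)^{-1}$.
For $0<\omega\ll W$, the unperturbed $\chi$ propagator is therefore diagonal, with

$$
T_a^{-1}(i\omega)=x_a+\frac{i\pi}{2}(\rho_{+a}+\rho_{-a}),\qquad x_a=\frac1{u_a}+b_a\ln\frac W\omega+\text{const},\tag{6}
$$

$$
\rho_{\pm a}=\int_0^{2\pi}\!\frac{d\varphi}{4\pi^2}\,P_\pm^{aa}(\varphi)\,\mu_\pm(\varphi),\qquad b_a=\rho_{+a}-\rho_{-a}.\tag{7}
$$

The expansion has three properties that we need.

1. The imaginary part in Eq. (6) keeps $T_a$ bounded and smooth for all real $x_a$. This includes $x_a=0$, where the running coupling $1/x_a$ diverges.

2. The function $G(\mathbf r,\tau)$ is smooth and even in $\mathbf r$, and it varies over a length $(|\tau|/m)^{1/2}$. The impurity moves a distance $(|\tau|/M)^{1/2}$, so $\xi$ is of relative order $m/M$.

3. In powers of energy, $\chi$ and $\dot{\mathbf R}$ both have dimension $1/2$. Translation invariance and the reflections $(r_a,\psi_a)\to(-r_a,-\psi_a)$ allow only $\bar\chi_a\chi_a$, $\dot R_i^2$ and a constant as counterterms. Hence only $x_a$ and $M_i$ run.

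We define $x_a(\ell)$ and $M_i(\ell)\omega^2$ as the real parts of the full inverse propagators of $\chi_a$ and $R_i$ at $\omega=We^{-\ell}$. Each additional vertex brings one $\xi$ and one $T$. The expansion parameter of the flow equations is thus

$$
\epsilon=\rho\,\max_a|T_a|\;\frac{m}{\bar M}.\tag{8}
$$

It is small if *either* the coupling is weak *or* the impurity is heavy. Since $\xi$ has zero mean, the $\chi$ self-energy starts at second order, and

$$
\frac{dx_a}{d\ell}=b_a+O\!\left(\rho\,\epsilon\,\frac m{\bar M}\right).\tag{9}
$$

*Weak coupling.* Write $u_a(\ell)=1/x_a(\ell)$, $s^2=\mu_+\mu_-/M^2$ and $L=-s^{-2}\ln(1-s^2)$. At $M_1=M_2=M$, Appendix A gives the two-loop equations

$$
\frac{dx_a}{d\ell}=b_a+2\rho_+\rho_-\left[2s^2Lu_a-(L-1)(u_1+u_2)\right],\tag{10}
$$

$$
\frac{d\bar M}{d\ell}=\frac{\rho_+\rho_-}{2}\left[(u_1-u_2)^2F_1+(u_1+u_2)^2F_2\right],\tag{11}
$$

$$
\frac{dA}{d\ell}=\rho_+\rho_-\,\frac{\mu_+-\mu_-}{1-s^2}\,(u_1^2-u_2^2).\tag{12}
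$$

With $\mu_s=\mu_++\mu_-$, the two positive functions in Eq. (11) are

$$
F_1=\frac{\mu_s-2Ms^2}{(1-s^2)^2},\qquad F_2=\frac{\mu_s-2M}{1-s^2}+2ML.\tag{13}
$$

The running masses feed back into Eq. (10). Linearizing Eq. (7) about the bare mass gives

$$
b_1=b+\frac{4(\mu_+^2-\mu_-^2)(\bar M-M)+(\mu_+^2+\mu_-^2)A}{16\pi M^2}.\tag{14}
$$

In Refs. [4,5] the one-loop term is multiplied by the impurity residue, whose decay can halt the flow. By conservation of the impurity number, that factor cancels against the vertex correction in which a particle-hole bubble spans the interaction. The action (5) incorporates this cancellation, and the exact solution in Sec. IV confirms it. The two-loop term in Eq. (10) also survives at $m_+=m_-$, so the strict marginality reported for that case in Ref. [4] holds only for $M=\infty$.

*Binding scale.* Let the bare $u_1$ be negative. To leading order $du_1/d\ell=-bu_1^2$, so $\int_0^\ell u_1^2\,d\ell'=[u_1(0)-u_1(\ell)]/b$. Inserting the integrated Eqs. (11) and (12) into Eqs. (14) and (10), we obtain

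$$
\frac{dx_1}{d\ell}=b+\frac{\rho_+\rho_-\,c}{x_1}+\cdots,
$$

$$
c=\begin{cases}4s^2L-4(L-1)-\dfrac{2\mu_sF_2}{M^2},&g_\perp=0,\\[3mm]
4s^2L-2(L-1)-\dfrac{\mu_s(F_1+F_2)}{2M^2}-\dfrac{\mu_+^2+\mu_-^2}{4M^2(1-s^2)},&g_\perp>0.\end{cases}\tag{15}
$$

For $g_\perp>0$ we used that $u_2$ stays of the order of the bare couplings while $u_1$ grows. The omitted terms are of order $u_1(\ell)^2$, $u_1(0)$ or $u_1(0)\ln[u_1(\ell)/u_1(0)]$. Each has a bounded integral over the flow, whose length is of order $1/|bu_1(0)|$.

Let $E_*$ be the energy at which $|u_1(\ell)|$ reaches a fixed small value. Integrating once more gives

$$
E_*\propto W\,(g_\perp-g)^{\gamma}\exp\left[-\frac{m_+}{(\mu_+-\mu_-)(g_\perp-g)}\right],\qquad \gamma=\frac{\mu_+\mu_-\,c}{(\mu_+-\mu_-)^2}.\tag{16}
$$

Higher loops and the choice of that fixed value affect only the constant of proportionality. Equation (16) holds for every $M$ and every $m_+>m_-$.

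The binding energy of Ref. [5] is recovered for $\mu_-\to0$. For $M=m_-$ and $m_+=1.2M$, the mass ratio used in that work, the true weak-coupling exponent is 12 times the ladder exponent.

## IV. Bound states and pair spectral function

*Static limit.* For $M=\infty$ the fermions fill the negative-energy states of $h_V=h+\sum_au_a|a\rangle\langle a|$, where $|a\rangle$ is the orbital created by $\psi_a^\dagger(0)$. The two channels decouple. With $W_\pm=\Lambda^2/2m_\pm$,

$$
T_a^{-1}(z)=\frac1{u_a}+\rho_+\ln\left(1-\frac{W_+}z\right)-\rho_-\ln\left(1+\frac{W_-}z\right).
$$

Fix $W$ by $b\ln W=\rho_+\ln W_+-\rho_-\ln W_-$. Then for $0<E\ll W_\pm$,

$$
T_a^{-1}(\pm E+i0)=b\ln\frac{E_a}{E}+i\pi\rho_\pm,\qquad E_a=We^{1/(bu_a)}.\tag{17}
$$

An attractive coupling therefore passes through infinity at $E_a$, becomes repulsive, and then decays logarithmically.

We now count the free-band particles ($N_+$) and holes ($N_-$) that channel $a$ contributes to the ground state. Eigenstates $|e\rangle$ of $h_V$ and $|f\rangle$ of $h$ with energies of opposite sign obey $\langle e|f\rangle=u_a\langle e|a\rangle\langle a|f\rangle/(E_e-E_f)$. The spectral density of $u_a|a\rangle$ under $h_V$ is $-\mathrm{Im}\,T_a/\pi=\rho_\pm|T_a|^2$, and that of $|a\rangle$ under $h$ is $\rho_\pm$. Hence

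$$
N_\pm=\rho_+\rho_-\int_0 dE\int_0 dE'\,\frac{|T_a(\mp E)|^2}{(E+E')^2}\simeq\rho_+\rho_-\int\frac{dE}{E}\,|T_a(\mp E)|^2.\tag{18}
$$

Energies near the cutoff give a vanishing contribution as $u_a\to0$. The remaining integrand is a Lorentzian in $\ln E$, centered at $E_a$. For $u_a\to0^+$ the center lies far above the cutoff and $N_\pm\to0$. For $u_a\to0^-$ the whole Lorentzian contributes:

$$
N_+=\frac{m_+}{m_+-m_-},\qquad N_-=\frac{m_-}{m_+-m_-},\qquad N_+-N_-=1.\tag{19}
$$

When $N_++N_-$ is finite, the filled sea of $h_V$ is a normalizable vector in the Fock space of $h$, with a known form [8,9]. Starting from the free sea, one adds every occupied orbital of $h_V$ that lies wholly in the free upper band. One removes every empty orbital that lies wholly in the free lower band, and then applies an exponential of particle-hole creation operators. In particular, $N_+-N_-$ is an integer, so its limiting value is exact at small coupling.

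The sign of $\langle h_V\rangle$ shows that an attractive channel has no removed orbital and a repulsive channel has no added one. Each attractive channel therefore has exactly one added orbital $\phi_a$, and a repulsive channel has neither kind. Since $\langle\phi_a|h|\phi_a\rangle>0>\langle\phi_a|h_V|\phi_a\rangle$, we have $\langle a|\phi_a\rangle\ne0$.

With one attractive channel, the pair spectral function consequently has a delta peak of nonzero weight at threshold. With two, that peak belongs to the propagator of the impurity plus $\psi_1^\dagger\psi_2^\dagger$. The pair spectral function then has no low-energy delta peak at all, because every state of charge one is the trimer plus continuum excitations.

The ladder levels survive as resonances. Continuing Eq. (17) gives poles at $z=-E_ae^{i\pi N_-}$, which are narrow only for $m_-\ll m_+$. They are analogous to the resonant impurity levels of zero-gap semiconductors [10].

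*Effective mass.* At total momentum $\mathbf q$, the impurity kinetic energy is $(\mathbf q-\mathbf K)^2/2M$, where $\mathbf K$ is the fermion momentum. Second-order perturbation theory in $\mathbf q\cdot\mathbf K/M$ gives the cranking formula [11]

$$
M_i^*-M=2\sum_\nu\frac{|\langle\nu|K_i|0\rangle|^2}{E_\nu-E_0}.
$$

The operator $p_i$ connects an inversion-even orbital $|e\rangle$ to an odd orbital $|o\rangle$, which does not feel the potential. The commutator $[h_V,p_i]$ gives

$$
\langle e|p_i|o\rangle=\frac{u_a\langle e|a\rangle\langle a|p_i|o\rangle}{E_e-E_o}.
$$

For $i=a$, the spectral density of $p_i|a\rangle$ is $\tfrac32\rho_+m_+E'$ in the upper band and $\tfrac12\rho_-m_-E'$ in the lower band. For $i\ne a$, the factors $\tfrac32$ and $\tfrac12$ are interchanged. Using $\int_0^\infty E'dE'/(E+E')^3=1/2E$, we recover the integrands of Eq. (18). Channel $a$ thus adds the masses

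$$
\tfrac12(3m_+N_++m_-N_-)\quad(i=a),\qquad \tfrac12(m_+N_++3m_-N_-)\quad(i\ne a).\tag{20}
$$

*Heavy impurity.* Let $M\gg m$ at fixed $\delta$. Then $\epsilon=O(m/M)$ at all scales, and Eq. (9) gives $dx_a/d\ell=b[1+O(m/M)]$. Each negative $x_a$ crosses zero once and tends to $+\infty$. The integrals behind Eqs. (19) and (20) can be taken over $x_a$, so they acquire only relative corrections of order $m/M$.

*Nearly symmetric bands.* Now let $0<\delta\ll1$ and $M\ge2m/3$. For $g_\perp=0$, any fixed $M$ is allowed. We show that $\epsilon=O(\delta)$ along the entire flow, even though the bare impurity need not be heavy.

Unless $u_1=u_2$, the channels become strong at widely separated scales, so consider channel 1 alone. Define a phase shift by $x_1=-\pi\rho\cot\theta$. Weak attraction corresponds to $\theta=0^+$, infinite coupling to $\theta=\pi/2$, and weak repulsion to $\theta=\pi^-$. The flow functions for $\theta$, $\bar M$ and $A$ are $\pi$-periodic, and all contain a factor $\sin^2\theta$.

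The mass $\bar M$ increases strictly. At weak coupling this follows from Eq. (11). At large mass, Eqs. (17), (18) and (20) give

$$
\frac{d\bar M}{d\ell}=\frac{2m}{\pi^2}\sin^2\theta\left[1+O\!\left(\delta+\frac m{\bar M}\right)\right].\tag{21}
$$

We can therefore use $\bar M$ as the flow parameter. Equation (7) gives $b_1=2\rho\delta[1+O(m/\bar M)]+O(\rho m|A|/\bar M^2)$. As long as $\epsilon$ and $|A|/\bar M$ are small, we then have

$$
m\frac{d\theta}{d\bar M}=\pi\delta\left[1+O\!\left(\delta+\frac m{\bar M}\right)\right]+O\!\left(\frac{m^2\sin\theta+m|A|}{\bar M^2}\right),\tag{22}
$$

$$
\frac{dA}{d\bar M}=O\!\left(\delta+\frac{m\sin\theta}{\bar M}+\frac{m|A|}{\bar M^2}\right).\tag{23}
$$

Equation (22) is the ratio of Eqs. (9) and (21). In Eq. (23), the static contribution is $O(\delta)$ by Eqs. (18) and (20). The corrections carry a factor $m/\bar M$ and are odd under the map (3), so they vanish when $\delta=\sin\theta=A=0$.

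Set $y=m\theta+\kappa_0|A|$, with $\kappa_0$ a sufficiently small constant. Equations (22) and (23) imply

$$
\frac{dy}{d\bar M}\le\kappa_1\delta+\left(\frac1{2\bar M}+\frac{\kappa_1m}{\bar M^2}\right)y,
$$

with $\kappa_1$ independent of $\delta$. Integrating from $y=0^+$ at $\bar M=M$ gives

$$
y\le2\kappa_1e^{\kappa_1m/M}\,\delta\,\bar M.\tag{24}
$$

Thus $\epsilon$ and $|A|/\bar M$ remain $O(\delta)$, and the flow never leaves the region where these estimates hold. Substituting Eq. (24) into Eq. (22),

$$
m\frac{d\theta}{d\bar M}=\pi\delta\left[1+O\!\left(\delta+\frac m{\bar M}\right)\right].\tag{25}
$$

The right-hand side is positive once $\bar M$ exceeds a fixed multiple of $m$. We must still exclude a return of $\theta$ to zero before that point, which would stop the flow. In this early stage $\theta$ and $A/m$ are $O(\delta)$, so the equations are linear:

$$
\frac{d\theta}{d\bar M}=\alpha_1\delta+\alpha_2A+\alpha_3\theta,\qquad \frac{dA}{d\bar M}=\alpha_4\delta+\alpha_5\theta+\alpha_6A,\tag{26}
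$$

with coefficients that depend on $\bar M$. Equation (14) gives $\alpha_1,\alpha_2>0$, and Eq. (12) gives $\alpha_4>0$. The coefficient $\alpha_5$ arises at three loops. We calculate it in Appendix A and show that it is positive for $\bar M\ge2m/3$. The flow then points inward on both edges of the quadrant $\theta,A>0$, so $\theta$ cannot return to zero.

It follows that $\theta$ runs from $0$ to $\pi$. By Eq. (25), the mass grows by $m/\delta+O(m\ln\delta^{-1})$, which agrees with Eq. (20) to leading order.

If $u_2$ is also negative, the second channel later repeats the process, starting from a mass that is already large. If $g_\perp=0$, the two channels move together and Eq. (21) is doubled. In that case $A=0$ by symmetry, so the sign of $\alpha_5$ is not needed.

*Charge and mass of the final state.* To read off the charge at finite $M$, add an energy $\Delta$ to every particle and hole. This stops the flow at $\ell=\ln(W/\Delta)$. To zeroth order in $\epsilon$, and for $|z|<\Delta$,

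$$
T_a^{-1}(z)=x_a-\rho_{+a}\ln(1-z/\Delta)+\rho_{-a}\ln(1+z/\Delta).\tag{27}
$$

This function has exactly one zero, whose sign is opposite to that of $x_a$. As $\Delta$ is lowered and $x_a$ runs from large negative to large positive values, one level crosses the whole gap downward and becomes occupied. Recoil fluctuations shift energies by a small fraction of $\Delta$, so they cannot change this integer. The first crossing occurs at $\Delta\propto E_*$, which identifies Eq. (16) as the binding scale.

After the last crossing, both couplings decay as $1/\ell$. The number of further particle-hole pairs, and the further changes in the mass and in the logarithm of the residue, are proportional to $\int u_a^2\,d\ell<\infty$. The state therefore remains normalizable as $\Delta\to0$.

Using Eq. (3) for $\delta<0$, we obtain the following charges in both controlled regimes.

| Couplings | Ladder result [5], $m_+>m_-$ | Charge $n$, $m_+>m_-$ | Charge $n$, $m_+<m_-$ |
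|---|---|---|---|
| $g>g_\perp$ | no dimer | $0$ (polaron) | $-2$ |
| $-g_\perp<g<g_\perp$ | one dimer | $1$ (dimer) | $-1$ |
| $g<-g_\perp$ | two dimers | $2$ (trimer) | $0$ |

The mean effective mass is

$$
\bar M^*=M+|n|\,\frac{m_+^2+m_-^2}{|m_+-m_-|}.\tag{28}
$$

The relative error of the second term is $O(m/M)$ for a heavy impurity and $O(|\delta|\ln|\delta|^{-1})$ for nearly symmetric bands.

For a heavy impurity, Eq. (20) also gives the anisotropy of the dispersion. The principal masses of the dimer differ by $m_++m_-$, whereas the trimer is isotropic to this order even when $g_\perp\neq0$.

## V. Conclusion

We have followed a mobile impurity at a QBT from weak coupling, through the divergence of the effective interaction, to its ground state. The lines $g=\pm g_\perp$ identified in Ref. [5] remain the boundaries between three regimes, but the regimes differ in the charge of the ground state. Each channel with $(m_+-m_-)u_a<0$ captures one fermion or one hole and then decouples. The effective mass is finite for either sign of the band asymmetry.

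A captured fermion is accompanied by $m_-/(m_+-m_-)$ particle-hole pairs. For $m_+=1.2m_-$ and $M=m_-$, the leading-order estimate is five pairs and an added mass of about $12M$. A two-body description cannot reproduce such a state. The binding scale is also much smaller than the ladder estimate, so experiments should favor strongly asymmetric bands.

When $\delta$ is of order one and the impurity is not heavy, Eq. (16) still holds, but $\epsilon$ becomes of order one near $E_*$. We have not determined the charge in that regime, and larger clusters may form there.

## Appendix A: Functions

Let $E_p=p^2/2\mu_+$ and $E_k=k^2/2\mu_-$. The energy of a particle-hole pair, including recoil, is $E_{pk}=E_p+E_k+\mathbf p\cdot\mathbf k/M$. We abbreviate $\int_{\mathbf p}=\int d^2p/(2\pi)^2$. The basic integral, equivalent to the pair bubble of Ref. [5], is

$$
\Pi_\pm=\int_{\mathbf p}\frac{P_\pm(\mathbf p)}{p^2/2\mu_\pm+\mathbf p\cdot\mathbf w+\Omega}=\rho_\pm\left\{\lambda\pm C\,[P_+(\mathbf w)-P_-(\mathbf w)]\right\},\tag{A1}
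$$

$$
\eta=\frac{\mu_\pm w^2}{2\Omega},\qquad\lambda=\ln\frac{W}{\Omega(1-\eta)},\qquad C=-\frac{\ln(1-\eta)}{\eta}-1.
$$

To verify it, expand in $\mathbf p\cdot\mathbf w$. Order $2j$ contributes $\eta^j/j$ to $\lambda$ and $\eta^j/(j+1)$ to $C$.

*Two-loop vertex.* At first order in $u$, the $\chi$ self-energy is $\Sigma=\langle\xi u\xi\rangle$, and it shifts $x_a$ by $-\Sigma_a$. If the two propagators cover disjoint time intervals, their path increments are independent and the average vanishes. The other four time orderings contain one particle and one hole:

$$
\Sigma_a=-2\sum_cu_c\int_{\mathbf p}\int_{\mathbf k}P_+^{ac}(\mathbf p)P_-^{ca}(\mathbf k)\left(\frac1{E_p}+\frac1{E_k}\right)\left(\frac1{E_{pk}}-\frac1{E_p+E_k}\right).
$$

In the $1/E_k$ term, the $\mathbf p$ integral is Eq. (A1) at $\eta=s^2$ minus its value at $\eta=0$. This equals $\rho_+\{s^2L+(L-1)[P_+(\mathbf k)-P_-(\mathbf k)]\}$. The sum over $c$ and the angular average give

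$$
\rho_+\left[\tfrac12s^2Lu_a-\tfrac14(L-1)(u_1+u_2)\right],
$$

and $\int_{\mathbf k}E_k^{-1}=2\rho_-\ell$. The $1/E_p$ term contributes equally, which yields Eq. (10).

*Two-loop masses.* An impurity velocity $\mathbf v$ shifts $E_{pk}$ by $-\mathbf v\cdot\mathbf K$, where $\mathbf K=\mathbf p+\mathbf k$. Expanding the second-order energy in $\mathbf v$ gives

$$
M_i-M=2\int_{\mathbf p}\int_{\mathbf k}\frac{V^2K_i^2}{E_{pk}^3},\qquad V=\frac{u_1+u_2}2\sin\vartheta-\frac{u_1-u_2}2\sin(\varphi_p+\varphi_k),\tag{A2}
$$

with $\vartheta=\varphi_p-\varphi_k$. Averaging over the overall orientation replaces

$$
V^2\to\tfrac18\left[(u_1-u_2)^2+(u_1+u_2)^2(1-\cos2\vartheta)\right],
$$

$$
V^2(K_1^2-K_2^2)\to\tfrac18(u_1^2-u_2^2)(p^2-k^2)(1-\cos2\vartheta).
$$

Put $E_p=E\sin^2(\beta/2)$ and $E_k=E\cos^2(\beta/2)$. The measure becomes $4\rho_+\rho_-E\,dE$ times the uniform average over the sphere $(\beta,\vartheta)$. Then $E_{pk}=E(1+s\zeta)$, where $\zeta=\sin\beta\cos\vartheta$ is uniform on $[-1,1]$.

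The symmetry $\beta\to\pi-\beta$ replaces $K^2$ by $E(\mu_s+2Ms\zeta)$ and $p^2-k^2$ by $E(\mu_+-\mu_-)$. The moments $\langle\zeta^{2j}\cos2\vartheta\rangle=j/[(j+1)(2j+1)]$ show that $1-\cos2\vartheta$ averages to $2(1-|\zeta|)$ at fixed $\zeta$. Equations (11)–(13) now follow from

$$
F_1=\frac12\int_{-1}^1\frac{\mu_s+2Ms\zeta}{(1+s\zeta)^3}\,d\zeta,\qquad F_2=\int_{-1}^1(1-|\zeta|)\frac{\mu_s+2Ms\zeta}{(1+s\zeta)^3}\,d\zeta,
$$

and $\int_{-1}^1(1-|\zeta|)(1+s\zeta)^{-3}d\zeta=(1-s^2)^{-1}$.

*Three-loop anisotropy.* To find $\alpha_5$, set $\delta=A=u_2=0$. Then $\mu_\pm=\mu$ and $s=m/(m+M)$. We regulate the infrared by adding $\omega$ to the pair energy. At third order, either the particle or the hole rescatters once, so

$$
E^{(3)}=u_1^3\int_{\mathbf k}\left[\sin^2\varphi_k\,(\Pi_+^{11})^2-\cos^2\varphi_k\,(\Pi_-^{11})^2\right],\tag{A3}
$$

with $\Omega=\omega+E_k-\mathbf v\cdot\mathbf k$ and $\mathbf w=\mathbf k/M-\mathbf v$.

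Define $z=M(v_1+iv_2)e^{-i\varphi_k}/k$, so that $e^{2i\varphi_w}=e^{2i\varphi_k}(1-z)/(1-\bar z)$. At order $v^2$, the angular integral selects the term $z^2e^{2i\varphi_k}$ and its conjugate. We may thus set $\bar z=0$, which gives $\Omega=\omega+E_k(1-sz)$ and $\Omega\eta=s^2E_k(1-z)$. With $B=(1-z)C$, the coefficient of $e^{2i\varphi_k}$ in the integrand is

$$
\rho_+^2\left[-\tfrac12(\lambda-B)^2+\tfrac38B^2-\tfrac14C^2\right].\tag{A4}
$$

Let $t=s/(1+s)$ and write $C=C_0+C_1z+C_2z^2+\cdots$. For $E_k\gg\omega$, through order $z^2$,

$$
\lambda=\lambda_0+tz+\tfrac12t^2z^2,\qquad B=C_0-s(C_0+t)z+\tfrac12t^2z^2,
$$

$$
C_0=L-1,\qquad C_1=(1-s)C_0-st,\qquad C_2=C_1+\tfrac12t^2.
$$

Since $z^2\propto1/E_k$, the radial integral is logarithmic. Per unit $\ell$, the $z^2$ coefficient of the bracket in Eq. (A4) is

$$
-\tfrac12s^2L^2+\tfrac38\left[s^2(C_0+t)^2+C_0t^2\right]-\tfrac14(C_1^2+2C_0C_2).
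$$

The region $E_k\sim\omega$ also contributes, because $\lambda_0\simeq\ell$ there. The exact $z^2$ coefficient of $B-\lambda$ is

$$
\frac{s^2\omega E_k}{2(\omega+E_k)[\omega+(1-s^2)E_k]},
$$

and its integral over $\ln E_k$ is $s^2L/2$. Adding the two contributions and using $E^{(3)}=-A(v_1^2-v_2^2)/4$, we find

$$
\frac{dA}{d\ell}=-\mu\,(\rho_+u_1)^3F_3,\qquad F_3=L(3t^2-C_0)-\frac{2(C_1^2+2C_0C_2)}{s^2}.\tag{A5}
$$

As a check, $F_3\simeq2s^2$ vanishes for $M\to\infty$, as the static solution requires.

The series for $L$ gives $s^2/2\le C_0\le s^2/[2(1-s^2)]$. These bounds imply $C_2<0$ and $|C_1|\le st(1+s^2)/2$. For $s\le3/5$ they also give $C_0\le2t^2$, and therefore

$$
F_3\ge t^2\left[1-\tfrac12(1+s^2)^2\right]>0.
$$

Since $\theta\simeq-\pi\rho u_1$, this proves $\alpha_5>0$ for impurity masses of at least $2m/3$.

## Appendix B: Three-body problem

The trimer appears even if the lower band is frozen, as it is in the ladder approximation. For $u_1\le u_2<0$, the two dimers at rest have binding energies $\mathcal E_1\ge\mathcal E_2$, where $\mathcal E_a=We^{1/(\rho_+u_a)}$. Their wave functions are

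$$
f_a(\mathbf p)\propto\frac{p_a/p}{E_p+\mathcal E_a}.
$$

At zero total momentum, the Hamiltonian for two fermions is the sum of two dimer Hamiltonians and the term $\mathbf p\cdot\mathbf p'/M$. Both $f_a$ are odd in $\mathbf p$. The direct and exchange averages of this term therefore vanish in the Slater determinant of $f_1$ and $f_2$. For every mass ratio, the lowest three-body energy obeys

$$
E_3\le-(\mathcal E_1+\mathcal E_2).\tag{B1}
$$

It remains to locate the dimer-fermion continuum. Consider a free fermion of momentum $\mathbf k$ and a recoiling dimer, with total energy $-\mathcal E$. The matrix $u^{-1}+\Pi_+$ must be singular at $\Omega=\mathcal E+k^2/2\mu_+$ and $\mathbf w=\mathbf k/M$. By Eq. (A1), this requires $\Omega(1-\eta)\le\mathcal E_1e^{C}$.

We also have $\mathcal E=\Omega(1-\eta/\nu)$, where $\nu=(\mu_+/M)^2$. For $\nu\le2/3$, comparing power series term by term gives $\ln[(1-\eta)/(1-\eta/\nu)]\ge C$. Hence $\mathcal E\le\mathcal E_1$, and the continuum begins at $-\mathcal E_1$.

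The frozen-band model thus has a stable trimer at arbitrarily weak coupling whenever $g<-|g_\perp|$ and $m_+\le(2+\sqrt6)M$. This range includes the mass ratio $m_+=1.2M$ of Ref. [5].
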